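\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\title{The analytic Bergman projection by division and integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract}: We give a short, elementary proof of the theorem of Deleporte, Hitrik and Sj\"ostrand on the asymptotic Bergman projection for a real analytic strictly plurisubharmonic weight. The coefficients of the amplitude are produced by iterating one explicit operator, a divided difference followed by a single derivative. Their factorial bound comes from the Schwarz lemma and Cauchy's inequalities. An integration by parts then gives both the reproducing property, with an exponentially small error, and the Fourier integral equation that characterizes the amplitude.

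\section{Introduction}

Consider a real analytic, strictly plurisubharmonic function $\Phi$ on an open set $\Omega\subset\C^n$. For $V\subset\Omega$ open and $0<h\le 1$, we write $H_\Phi(V)$ for the space of holomorphic functions $u$ on $V$ such that
$$
\|u\|_{H_\Phi(V)}^2=\int_V|u(x)|^2e^{-2\Phi(x)/h}\,L(dx)<\infty ,
$$
where $L$ is Lebesgue measure. This note concerns the local form, as $h\to0$, of the reproducing kernels of such spaces. Already for smooth weights, Bergman kernels have complete expansions in powers of $h$. Catlin~\cite{Ca} and Zelditch~\cite{Ze} derived this from~\cite{BoSj}, and Berman, Berndtsson and Sj\"ostrand~\cite{BBSj} later found an elementary local construction.

\medskip\noindent
For an analytic weight, the $k$-th coefficient of the expansion is bounded by $C^{k+1}k^k$, and a suitable truncation leaves an exponentially small error. This is due to Rouby, Sj\"ostrand and V\~u Ng\d{o}c~\cite{RSV} and to Deleporte~\cite{Del}, after Hezari, Lu and Xu~\cite{HLX} had extracted a bound of size $C^kk!^2$ from the recursion of~\cite{BBSj}. Shorter proofs were given by Charles~\cite{Cha} and by Hezari and Xu~\cite{HX}. Both take the smooth expansion as known and estimate a recursion that comes from the full stationary phase formula. Deleporte, Hitrik and Sj\"ostrand~\cite{DHS} characterized the amplitude by an equation $Aa=1$. They solve it with the inversion theorem for elliptic analytic Fourier integral operators of~\cite{Sj82}, and they reach the reproducing property through a deformation of contours in $\C^{4n}$ and H\"ormander's $\overline\partial$--estimate. See~\cite{HS,XX} for smooth and Gevrey versions. Our aim is to prove the theorem of~\cite{DHS} with none of these tools.

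\medskip\noindent
We first fix the terminology. A \emph{classical analytic symbol}~\cite{BoKr,Sj82} near a point is a formal series $\sum_{k\ge0}b_kh^k$ whose coefficients are holomorphic and satisfy $|b_k|\le C^{k+1}k^k$ in a common neighborhood of that point. A \emph{realization} is a holomorphic function that differs from $\sum_{k\le 1/(eCh)}b_kh^k$ by a uniformly exponentially small term. The $k$-th term of this sum is at most $Ce^{-k}$, so the choice of $C$ is immaterial. In integrals, a symbol stands for any of its realizations.

Let $x_0\in\Omega$, and let $\Psi(x,w)$ be the holomorphic function near $(x_0,\overline{x_0})$ with $\Psi(x,\overline x)=\Phi(x)$. Put
\begin{equation}\label{phase}
\varphi(y,q;x,w)=\Psi(x,w)-\Psi(x,q)-\Psi(y,w)+\Psi(y,q),
\end{equation}
and, for a symbol $b$ and $(y,q)$ near $(x_0,\overline{x_0})$,
\begin{equation}\label{defA}
(Ab)(y,q;h)=\frac1{h^n}\int_{|z|<\rho}e^{\frac2h\varphi(y,q;\,y-z,\,q+\overline z)}\,b(y-z,q+\overline z;h)\,L(dz).
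\end{equation}
This is the operator $h^{-n}\iint e^{2\varphi/h}b\,dx\,dw$ of~\cite[Section 3]{DHS}, written on the contour $x=y-z$, $w=q+\overline z$, with $dx\,dw$ normalized to induce Lebesgue measure, as in (\ref{defPi}) below. By (\ref{good}) the contour is good, and the small radius $\rho>0$ affects $Ab$ only by an exponentially small term. The analytic Fourier integral operator $A$ is elliptic, since its amplitude is $1$ and
$\det\varphi''_{(y,q),(x,w)}=\pm\det\Psi''_{xw}(x,q)\det\Psi''_{xw}(y,w)\neq0$.

\begin{theo}\label{main}
{\rm (i)} There is exactly one classical analytic symbol $a(x,w;h)$ near $(x_0,\overline{x_0})$ such that, near that point and for some $C>0$,
\begin{equation}\label{Aa}
Aa=1+\Oh(e^{-\frac1{Ch}}).
\end{equation}
{\rm (ii)} There is a neighborhood $V_0\Subset\Omega$ of $x_0$ with the following property. For all open sets $U\Subset V\subset V_0$ there is $C>0$ such that the operator
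\begin{equation}\label{defPi}
\widetilde\Pi_Vu(x)=\frac1{h^n}\int_Ve^{\frac2h\Psi(x,\overline y)}a(x,\overline y;h)\,u(y)\,e^{-\frac2h\Phi(y)}\,L(dy)
\end{equation}
satisfies, for all $u\in H_\Phi(V)$,
\begin{equation}\label{pointwise}
|\widetilde\Pi_Vu(x)-u(x)|\,e^{-\Phi(x)/h}\le Ce^{-\frac1{Ch}}\|u\|_{H_\Phi(V)},\qquad x\in U.
\end{equation}
In particular, $\widetilde\Pi_V-1=\Oh(1)e^{-\frac1{Ch}}:H_\Phi(V)\to H_\Phi(U)$.
\end{theo}

\noindent
Taking for $U$ and $V$ two small balls centered at $x_0$, we recover~\cite[Theorem 1.1]{DHS}. As there, the result is local. The comparison with a global Bergman projection is carried out in~\cite{RSV}.

\medskip\noindent
The closest earlier argument is that of~\cite{BBSj}, which builds on~\cite{Sj82} and is related to the weighted formulas of~\cite{BA}. From it we take the starting point: a Jacobian determinant gives a reproducing kernel that is not antiholomorphic in $y$, and one may correct it by terms that disappear upon integration by parts. We also use Kuranishi's factorization of the phase, though not his change of variables. The difference lies in the correction. In~\cite{BBSj} it is found by solving an equation that involves a differential operator of infinite order. Here we divide by $y-x$, integrate by parts, and repeat, as in the classical reduction of a pseudodifferential amplitude to a symbol. This gives the closed formula
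$$
a_k=(T^kg_0)\big|_{y=x},
$$
where $g_0$ is the Jacobian and $T$ contains one division and one derivative. On polydiscs in the variable $y-x$ the division is a bounded operator, so $k$ steps cost only $k^k$, by the Cauchy estimates on nested domains familiar from Ovsyannikov's method and used also in~\cite{Cha}. The principle of choosing the domains so that division loses no radius is borrowed from Hedenmalm~\cite{He2}, who applies it to his one-variable recursion for planar orthogonal polynomials~\cite{He1}. The iteration also carries its own exact remainder. Hence the bound on the $a_k$, the reproducing property and (\ref{Aa}) all come out of one computation, in which only the leading term of Laplace's method is needed.

\medskip\noindent
Section~\ref{sec2} contains the integration by parts and the formula with the Jacobian. The amplitude is defined and estimated in Section~\ref{sec3}. In Section~\ref{sec4} we prove one integral identity and deduce (\ref{pointwise}) from it. Section~\ref{sec5} obtains (\ref{Aa}) from the same identity and settles uniqueness. No result from the papers above is used in the proofs.

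\section{A reproducing formula with a Jacobian factor}\label{sec2}

We may assume that $x_0=0$. Write $\xi\cdot\eta=\sum\xi_j\eta_j$ and $P_s=\{z\in\C^n;\ \max|z_j|<s\}$. By strict plurisubharmonicity we can fix $r,c>0$ such that $P_{3r}\Subset\Omega$, the function $\Psi$ is holomorphic near the closure of $P_{3r}\times P_{3r}$, and
\begin{equation}\label{levi}
\re\big(\xi\cdot\Psi''_{xw}(x,w)\,\overline\xi\big)\ge c|\xi|^2,\qquad x,w\in P_{3r},\quad\xi\in\C^n.
\end{equation}
We use $z=y-x$ as a variable in place of $y$, and work on the polydiscs
$$
\D_s=\{(x,z,w);\ x\in P_{2r},\ z\in P_r,\ w\in P_s\},\qquad 2r\le s\le3r .
$$
On $\D_{3r}$ set
$$
\theta(x,z,w)=\int_0^1\Psi'_x(x+\tau z,w)\,d\tau,\qquad M=\Big(\frac{\partial\theta_j}{\partial w_k}\Big)_{j,k}=\int_0^1\Psi''_{xw}(x+\tau z,w)\,d\tau .
$$
The matrix $M$ inherits (\ref{levi}), so it is invertible and $\|M^{-1}\|\le1/c$. Fix $q\in P_r$ and regard $\varphi=\varphi(x+z,q;x,w)$ as a function of $(x,z,w)$. Since $\Psi(x+z,w)-\Psi(x,w)=z\cdot\theta(x,z,w)$, we have
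\begin{equation}\label{factor}
\varphi=-z\cdot\vartheta,\qquad\vartheta=\theta(x,z,w)-\theta(x,z,q),\qquad\vartheta'_w=M .
\end{equation}

\medskip\noindent
All integrals in $z$ below are taken after the substitution
\begin{equation}\label{contour}
x=p-\varepsilon z,\qquad w=q+\overline z,\qquad z\in P_r,
\end{equation}
where $p\in P_r$ and $\varepsilon\in\{0,1\}$ are fixed. This contour lies in $\D_{2r}$. The case $\varepsilon=0$ will give $\widetilde\Pi_V$, and the case $\varepsilon=1$ will give $A$. On the contour, $\varphi=-\int_0^1z\cdot M(x,z,q+\tau\overline z)\,\overline z\,d\tau$. Hence
\begin{equation}\label{good}
\re\varphi\le-c|z|^2,\qquad\varphi=-z\cdot M_0\overline z+\Oh(|z|^3),
\end{equation}
where $M_0=M(p,0,q)=\Psi''_{xw}(p,q)$. Let $f$ be bounded and continuous on an open set $G$ with $0\in G\subset P_r$. Replacing $z$ by $z/\sqrt t$ and using dominated convergence, we get
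\begin{equation}\label{laplace}
\lim_{t\to+\infty}\Big(\frac t\pi\Big)^n\int_Ge^{t\varphi}f\,L(dz)=\frac{f(0)}{\pi^n}\int_{\C^n}e^{-z\cdot M_0\overline z}\,L(dz)=\frac{f(0)}{\det M_0}.
\end{equation}
(The Gaussian integral is computed by diagonalization when $M_0$ is Hermitian, and by analytic continuation in $M_0$ in general.)

\medskip\noindent
Now fix $0<\delta\le r$ and a function $\chi\in C_0^\infty(\{|z|<\delta\};[0,1])$ equal to $1$ for $|z|\le\delta/2$. Let $G$ be an open set with $\{|z|<\delta\}\subset G\subset P_r$, and let $v$ be a holomorphic function on $G$, possibly depending on $h$, such that
$$
[v]:=\int_G|v|\,e^{\re\varphi/h}\,L(dz)<\infty .
$$
Constants may depend on $\Phi$, $r$, $\delta$ and $\chi$, but not on $p$, $q$, $\varepsilon$, $G$, $v$, $h$ or $t$. Put $\gamma=c\delta^2/8$. If $t\ge2/h$, then $t-1/h\ge t/2$, so (\ref{good}) gives
\begin{equation}\label{tail}
|e^{t\varphi}|\le e^{-\gamma t}e^{\re\varphi/h},\qquad|z|\ge\delta/2,\quad t\ge2/h .
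\end{equation}

\begin{lemma}\label{ibp}
If $Y:\D_{2r}\to\C^n$ is holomorphic and bounded, and $t\ge2/h$, then
$$
\Big|\int e^{t\varphi}\big(\dv_w(M^{-1}Y)-t\,z\cdot Y\big)\,v\chi\,L(dz)\Big|\le Ce^{-\gamma t}\,[v]\,\sup|Y| .
$$
\end{lemma}

\begin{proof}
By (\ref{factor}), $\varphi'_w\cdot M^{-1}Y=-z\cdot Y$, so the integrand is $v\chi\dv_w(e^{t\varphi}M^{-1}Y)$. On the contour (\ref{contour}), $x$ is holomorphic in $z$, and therefore $\partial/\partial w_k$ becomes $\partial/\partial\overline z_k$. As $v$ is holomorphic, an integration by parts turns the integral into
$$
-\int e^{t\varphi}\,v\;(M^{-1}Y)\cdot\partial_{\overline z}\chi\;L(dz).
$$
Only $|z|\ge\delta/2$ contributes, and (\ref{tail}) applies.
\end{proof}

\noindent
The next statement is a variant of the reproducing formula in~\cite[Section 2]{BBSj}.

\begin{prop}\label{seed}
Let $g_0=(2/\pi)^n\det M$. Then
$$
\frac1{h^n}\int e^{2\varphi/h}g_0\,v\chi\,L(dz)=v(0)+\Oh(e^{-\gamma/h})\,[v].
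$$
\end{prop}

\begin{proof}
Keeping $h$ and $v$ fixed, set
$$
J(t)=\Big(\frac t\pi\Big)^n\int e^{t\varphi}(\det M)\,v\chi\,L(dz).
$$
The integral to be computed is $J(2/h)$, and $J(+\infty)=v(0)$ by (\ref{laplace}).

Take $Y=(\det M)\vartheta$, so that $z\cdot Y=-\varphi\det M$ and $M^{-1}Y=(\adj M)\vartheta$, where $\adj M$ is the adjugate matrix. We have Piola's identity $\sum_k\partial_{w_k}(\adj M)_{kj}=0$, which says that the form $\bigwedge_{i\ne j}d_w\theta_i$ is closed. Thus $\dv_w(M^{-1}Y)=\tr((\adj M)M)=n\det M$, and
$$
e^{t\varphi}\big(\dv_w(M^{-1}Y)-t\,z\cdot Y\big)=e^{t\varphi}(n+t\varphi)\det M=t^{1-n}\,\partial_t\big(t^ne^{t\varphi}\big)\det M .
$$
Lemma~\ref{ibp} gives $|J'(t)|\le Ct^{n-1}e^{-\gamma t}[v]$ for $t\ge2/h$. Integrate this from $2/h$ to $+\infty$.
\end{proof}

\section{Construction of the amplitude}\label{sec3}

The function $g_0$ depends on $z$, whereas the amplitude may depend only on $(x,w)$. We remove $z$ by division. For $g$ holomorphic on $\D_s$, define $Qg=(Q_1g,\dots,Q_ng)$ by
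$$
Q_jg=\frac{g(x,z_1,\dots,z_j,0,\dots,0,w)-g(x,z_1,\dots,z_{j-1},0,\dots,0,w)}{z_j}.
$$
Let $\|\cdot\|_s$ be the supremum norm on $\D_s$. The functions $Q_jg$ are holomorphic on $\D_s$, and
\begin{equation}\label{division}
g=g|_{z=0}+z\cdot Qg,\qquad\|Q_jg\|_s\le\frac2r\,\|g\|_s .
\end{equation}
The inequality is the Schwarz lemma in the disc $|z_j|<r$. Note that it has the same $s$ on both sides. We set
\begin{equation}\label{defa}
Tg=\tfrac12\dv_w\big(M^{-1}Qg\big),\qquad g_k=T^kg_0,\qquad a_k(x,w)=g_k(x,0,w).
\end{equation}

\begin{prop}\label{growth}
There is $C_0>0$ such that $\|g_k\|_{2r}\le C_0^{k+1}k^k$ for all $k\ge0$. Consequently $\sum a_kh^k$ is a classical analytic symbol on $P_{2r}\times P_{2r}$.
\end{prop}

\begin{proof}
By (\ref{division}), $|M^{-1}Qg|\le2\sqrt n\,(cr)^{-1}\|g\|_s$ on $\D_s$. Cauchy's inequalities in $w$ then give
$$
\|Tg\|_{s'}\le\frac{n^{3/2}}{cr\,(s-s')}\,\|g\|_s,\qquad2r\le s'<s\le3r .
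$$
Going from $3r$ down to $2r$ in $k$ steps of length $r/k$, we obtain
\[
\|g_k\|_{2r}\le\Big(\frac{n^{3/2}k}{cr^2}\Big)^k\|g_0\|_{3r}.\qedhere
\]
\end{proof}

\noindent
Let $N$ be the integer part of $1/(eC_0h)$, and put
$$
g=\sum_{0\le k<N}h^kg_k,\qquad a=g|_{z=0},\qquad Y=\frac h2\,Qg .
$$
For $k\le N$ we have $h^k\|g_k\|_{2r}\le C_0e^{-k}$. So $a$ is a realization of $\sum a_kh^k$, the functions $a$ and $Y$ are bounded on $\D_{2r}$ uniformly in $h$, and $\|h^Ng_N\|_{2r}\le C_0e^{-N}$. By (\ref{division}) and (\ref{defa}),
$$
\dv_w(M^{-1}Y)-\frac2h\,z\cdot Y=hTg-g+a .
$$
The difference $hTg-g$ telescopes to $h^Ng_N-g_0$, and we arrive at the exact identity
\begin{equation}\label{key}
a=g_0+\Big(\dv_w(M^{-1}Y)-\frac2h\,z\cdot Y\Big)-h^Ng_N .
\end{equation}

\medskip\noindent
{\it Remark.} In every dimension $a_0=(2/\pi)^n\det\Psi''_{xw}$. For $n=1$ we have $M=\Psi''_{xw}+\frac z2\,\partial_x\Psi''_{xw}+\Oh(z^2)$, and (\ref{defa}) gives at once the familiar second coefficient $a_1=\frac1{2\pi}\partial_x\partial_w\log\Psi''_{xw}$.

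\section{The approximate reproducing property}\label{sec4}

Both existence statements in Theorem~\ref{main} are special cases of the following formula.

\begin{prop}\label{master}
With the notation of Section~{\rm\ref{sec2}}, and for any realization $a$ of $\sum a_kh^k$, there is $C>0$ such that
$$
\frac1{h^n}\int_Ge^{2\varphi/h}\,a(x,w;h)\,v(z)\,L(dz)=v(0)+\Oh(e^{-\frac1{Ch}})\,[v].
$$
\end{prop}

\begin{proof}
Since $|e^{2\varphi/h}|\le e^{\re\varphi/h}$, an exponentially small amplitude contributes $\Oh(e^{-\frac1{Ch}})[v]$ to the left side. We may therefore use the realization of Section~\ref{sec3}. By (\ref{tail}), inserting the factor $\chi$ changes the left side by $\Oh(h^{-n}e^{-2\gamma/h})[v]$. Now substitute (\ref{key}). The first term gives $v(0)+\Oh(e^{-\gamma/h})[v]$, by Proposition~\ref{seed}. The second gives $\Oh(h^{-n}e^{-2\gamma/h})[v]$, by Lemma~\ref{ibp} with $t=2/h$. The third is an exponentially small amplitude.
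\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main} (ii)}]
Let $V_0=P_{r/2}$, let $U\Subset V\subset V_0$, and let $\delta$ be the distance from $U$ to $\partial V$. Given $x\in U$ and $u\in H_\Phi(V)$, we apply Proposition~\ref{master} with $\varepsilon=0$, $p=x$, $q=\overline x$, $G=V-x$ and
$$
v(z)=u(y)\,e^{\frac2h(\Phi(x)-\Psi(y,\overline x))},\qquad y=x+z .
$$
Then $v(0)=u(x)$ and $w=\overline y$. Because $\Phi$ is real, $\Psi(y,\overline x)$ is the complex conjugate of $\Psi(x,\overline y)$. Thus
$$
\varphi=\Psi(x,\overline y)+\Psi(y,\overline x)-\Phi(x)-\Phi(y)
$$
is real, and
$$
e^{2\varphi/h}v=e^{\frac2h(\Psi(x,\overline y)-\Phi(y))}u(y),\qquad e^{\varphi/h}|v|=e^{(\Phi(x)-\Phi(y))/h}|u(y)| .
$$
The first identity shows that the left side in Proposition~\ref{master} is $\widetilde\Pi_Vu(x)$. The second, with the Cauchy--Schwarz inequality, gives $[v]\le L(V)^{1/2}e^{\Phi(x)/h}\|u\|_{H_\Phi(V)}$. This proves (\ref{pointwise}). Since $\widetilde\Pi_Vu$ is holomorphic, the operator bound follows by squaring (\ref{pointwise}) and integrating over $U$.
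\end{proof}

\section{Conclusion of the proof of Theorem~\ref{main}}\label{sec5}

It remains to prove (i). Let $0<\rho\le r$ and $y,q\in P_r$. Apply Proposition~\ref{master} with $\varepsilon=1$, $p=y$, $\delta=\rho$, $G=\{|z|<\rho\}$ and $v=1$. The left side is then $(Aa)(y,q;h)$, and $[v]\le L(G)$. Hence (\ref{Aa}) holds uniformly on $P_r\times P_r$.

\medskip\noindent
For uniqueness, let $b=\sum b_kh^k$ be the difference of two solutions, defined on a small polydisc about the origin. For small $\rho$ and $(y,q)$ near the origin, $(Ab)(y,q;h)$ is exponentially small. Suppose that $b\neq0$, and let $b_m$ be the first coefficient that does not vanish identically. For $m<k\le1/(eCh)$ we have $|b_k|h^k\le C(Ckh)^{m+1}e^{m+1-k}$. Summing over $k$, we see that any realization of $b$ equals $h^mb_m+\Oh(h^{m+1})$, uniformly. By (\ref{good}) and (\ref{laplace}),
$$
0=\lim_{h\to0}h^{-m}(Ab)(y,q;h)=\Big(\frac\pi2\Big)^n\frac{b_m(y,q)}{\det\Psi''_{xw}(y,q)} .
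$$
So $b_m$ vanishes near the origin, and hence on the whole polydisc. This contradiction finishes the proof. \qed

\end{document}
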